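# Fundamental groups of $RCD$ spaces via the heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Santos-Rodríguez and Zamora-Barrera. For an $RCD^*(K,N)$ space $X$ of diameter at most $D$:

- the group $\pi_1(X)$ is generated by at most $C(K,N,D)$ elements;
- if the universal cover of $X$ is compact, its diameter is at most $\tilde D(K,N,D)$.

The first proof is direct. The normalized Fisher information of the heat kernel is bounded and monotone, and it drops by a definite amount at each scale that carries a short generator. The second proof combines the simple form of the Breuillard–Green–Tao theorem with an elementary spectral gap.

## 1. Introduction

The $RCD^*(K,N)$ condition expresses, for a metric measure space, that the Ricci curvature is at least $K$ and the dimension is at most $N<\infty$. We write $RCD^*(K,N;D)$ for the class of such spaces with diameter at most $D$.

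Santos-Rodríguez and Zamora-Barrera [SZ] proved five theorems on their fundamental groups. Our main purpose is to simplify the proof of the first, on bounded generation. We also simplify the second, whose proof is the longest in [SZ]. The other three are not treated here.

### 1.1. Generators and compact universal covers

Put $K^-=\max\{-K,0\}$.

**Theorem 1.** *The fundamental group of an $RCD^*(K,N;D)$ space can be generated by at most $\exp\big(C(N)(1+D\sqrt{K^-})\big)$ elements.*

The proof rests on volume comparison, Gaussian heat kernel bounds and Poincaré inequalities. It uses no Gromov–Hausdorff limits, no splitting theorem, no regularity theory and no induction on dimension. The constant can be computed from those in the quoted inequalities.

**Theorem 2.** *If the universal cover $\tilde X$ of an $RCD^*(K,N;D)$ space is compact, then $\operatorname{diam}\tilde X\le \tilde D(K,N,D)$.*

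### 1.2. Previously known results

For manifolds, both theorems are due to Kapovitch–Wilking [KW]. They prove Theorem 1 by contradiction, rescaling a sequence of counterexamples repeatedly to raise the dimension of its limit. The proof in [SZ] follows that scheme. It needs Gigli's splitting theorem, the Mondino–Naber blow-up theorem, the Bruè–Semola dimension, and the stability of the $RCD^*$ condition under quotients. For manifolds with $\mathrm{Ric}\ge0$, Xu [X] made the scheme effective through a long quantitative development of almost splitting.

The monotone quantity we use is not new. It is the trace of the Fisher metric of the heat kernel, which Ge [Ge] and Koirala [Ko] recently applied to volume growth. Chow–Koirala [CK] deduced its monotonicity along Ricci flow from a Poincaré inequality, and Lemma 11 is the static, non-smooth counterpart of their result. See also [KO] for related contraction estimates in $\mathbb R^n$. Bounding the number of exceptional scales by a monotone quantity is the familiar principle of quantitative differentiation, as in [CN]. The new step is Proposition 12, which shows that this quantity detects coverings.

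For Theorem 2, [KW] use their generalized Margulis lemma, which has since been extended to $RCD$ spaces [DSZZ]. The proof in [SZ] uses the nilprogression form of [BGT], the Malcev embedding and discrete homotopies. We need only the simple form of [BGT]. Our Lemma 13 assembles arguments from [KW], [SZ] and [BGT]. Lemma 14 is an instance of the known principle that the abelianization governs the diameter of a nilpotent group [BT, EP].

### 1.3. Overview

Section 2 states the results we quote.

Section 3 proves Theorem 1. The Fisher information $F(z,t)$ is roughly half the number of directions that heat sees at scale $\sqrt t$. On a circle of length $r\ll1$, it falls from about $1/2$ to about $0$ as $t$ passes $r^2$. In general, a short generator of length $r$ determines a cover $Z\to X$. The difference $F_Z-F_X$ is negligible for $t\ll r^2$ and has a definite size for $t$ comparable to $r^2$. Since $F_Z$ cannot increase, $F_X$ must drop. Since $F_X$ is bounded, this happens at boundedly many scales.

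Section 4 proves Theorem 2, independently of Section 3.

## 2. Preamble

### 2.1. Notation

Balls $B(x,r)$ are open, measures have full support, and $\operatorname{av}_B u$ is the mean of $u$ over $B$. Unless other parameters are displayed, $C$ and $c$ are positive constants that depend only on $N$ and may change from line to line.

We may assume $N\ge2$. Multiplying the metric by $\sqrt{-K}$ if $K<0$, and by $1/D$ otherwise, we also assume from now on that $K=-1$.

### 2.2. Volume and coverings

**Theorem 3** (Bishop–Gromov [BS, EKS]). *In an $RCD^*(-1,N)$ space,*
$$\mathfrak m(B(x,R))\le (R/r)^Ce^{CR}\,\mathfrak m(B(x,r))\qquad\text{for }0<r\le R.$$

Consequently, an $r$-separated subset of a ball of radius $R\ge r$ has at most $(CR/r)^Ce^{CR}$ points. Summing over annuli also gives
$$\int e^{-d(z,y)^2/16t}\,d\mathfrak m(y)\le C\,\mathfrak m(B(z,\sqrt t))\qquad\text{for }0<t\le1.\tag{1}$$

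**Theorem 4** (Wang [W]; Erbar–Kuwada–Sturm [EKS], Mondino–Wei [MW]). *An $RCD^*(-1,N)$ space is semi-locally simply connected. Each connected cover, with the lifted length metric and the lifted measure, is an $RCD^*(-1,N)$ space.*

Thus $G=\pi_1(X)$ acts freely by isometries on $\tilde X$, with discrete orbits. Given $p\in\tilde X$, put $|g|=d(gp,p)$.

**Theorem 5** (Macbeath; see [BH, Theorem I.8.10]). *Let $G'\le G$ satisfy $\operatorname{diam}(\tilde X/G')\le D'$. Then $S=\{g\in G':|g|<4D'\}$ generates $G'$. Moreover, a map $\varphi$ from $S$ to a group extends to a homomorphism on $G'$ provided that $\varphi(ab)=\varphi(a)\varphi(b)$ whenever $a,b,ab\in S$.*

This is the cited theorem applied to the open set $B(p,2D')$.

Following Gromov, a *short basis* at $p$ is a sequence $g_1,g_2,\dots$ in which $g_j$ has least norm outside $\langle g_1,\dots,g_{j-1}\rangle$. If $\operatorname{diam}X\le D$, Theorem 5 shows that all these norms are less than $4D$. The sequence is therefore finite and generates $G$. By minimality,
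$$d(g_ip,g_jp)=|g_i^{-1}g_j|\ge|g_j|\qquad\text{for }i<j.\tag{2}$$

### 2.3. The heat kernel

Let $Z$ be an $RCD^*(-1,N)$ space and let $P_t=e^{t\Delta}$ be its heat semigroup. The kernel $p_t(z,y)$ is continuous, symmetric and of total mass one. Gradients of the kernel are always taken in the first variable.

**Theorem 6** (Jiang–Li–Zhang [JLZ, Theorem 1.2 and Corollary 1.2], with $\epsilon=1/3$). *Let $0<t\le1$, and write $d=d(z,y)$ and $V=\mathfrak m(B(z,\sqrt t))$. Then*
$$\frac cV e^{-1.1\,d^2/4t}\le p_t(z,y)\le\frac CV e^{-0.9\,d^2/4t},\qquad |\nabla p_t(z,y)|\le \frac C{\sqrt t\,V}e^{-0.9\,d^2/4t},\tag{3}$$
*the last inequality holding almost everywhere.*

Dividing, we obtain
$$|\nabla\log p_t(z,y)|^2\le Ct^{-1}e^{d^2/10t}.\tag{4}$$

Put $w(t)=(1-e^{-2t})/2$, so that $t/3\le w(t)\le t$ for $t\le 1$. Put $\operatorname{Var}_tf=P_t(f^2)-(P_tf)^2$.

**Theorem 7** (Poincaré inequalities).

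(a) [AGS, Corollary 2.3] *For $f\in L^2\cap L^\infty$ and $h\in W^{1,2}\cap L^\infty$, almost everywhere,*
$$2w(t)|\nabla P_tf|^2\le \operatorname{Var}_tf,\qquad \operatorname{Var}_th\le 2e^{2t}w(t)P_t|\nabla h|^2 .$$

(b) [R]; see [JLZ, Lemma 2.2]. *If $B$ is a ball of radius at most $r\le1$ and $u\in W^{1,2}_{\rm loc}$, then*
$$\operatorname{av}_B|u-\operatorname{av}_Bu|^2\le Cr^2\operatorname{av}_B|\nabla u|^2 .$$

We fix a measurable orthonormal frame of the tangent module [Gi], so that gradients become $\ell^2$-valued functions. We choose $\nabla p_t(z,y)$ jointly measurable. By (3), the map $y\mapsto p_t(\cdot,y)$ is Bochner integrable in $W^{1,2}(B)$ for every ball $B$. Hence $\nabla$ commutes with integration in $y$ against bounded functions. In particular, for $0<s<t\le1$ and almost every $z$,
$$\int\nabla p_s(z,y)\,d\mathfrak m(y)=0,\qquad \nabla p_t(z,\cdot)=P_{t-s}\big(\nabla p_s(z,\cdot)\big).\tag{5}$$

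For a covering $\pi:Z\to X$ we have the standard identity
$$p^X_t(\pi z,y)=\sum_{\tilde y\in\pi^{-1}(y)}p^Z_t(z,\tilde y).\tag{6}$$
Indeed, let $0\le f\le1$. Then $(P^X_tf)\circ\pi$ is a non-negative solution of the heat equation on $Z$, so it dominates the minimal solution $P^Z_t(f\circ\pi)$. The same inequality for $1-f$ forces equality. By the integrability above, (6) may be differentiated termwise in $z$ for almost every $y$.

### 2.4. Approximate groups and limits of actions

This subsection is used only for Theorem 2.

A *$k$-approximate group* is a finite symmetric set $A\ni e$ such that $A^2\subset TA$ for some symmetric $T\subset A^3$ with $|T|\le k$. The set $S$ of Theorem 5 is a $k(N,D')$-approximate group. To see this, take a maximal subset of $S^2$ whose orbit points are $4D'$-separated, add inverses, and apply Theorem 3.

**Theorem 8** (Breuillard–Green–Tao [BGT, Theorem 1.6]). *Let $A$ be a $k$-approximate group in a group $G$. There are subgroups $H\triangleleft G_0\le G$ such that $A$ is covered by $C(k)$ left cosets of $G_0$, $H\subset A^4$, and $G_0/H$ is nilpotent of step at most $C(k)$.*

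**Theorem 9** (Fukaya–Yamaguchi [FY], stability of $RCD^*$ [EKS], Guijarro–Santos-Rodríguez [GS], Sosa [S]). *Let $(Y_i,p_i)$ be pointed $RCD^*(-1,N)$ spaces and $G_i\le \operatorname{Iso}(Y_i)$ closed subgroups. A subsequence of $(Y_i,p_i,G_i)$ converges equivariantly to $(Y,p,\Gamma)$, where $Y$ carries an $RCD^*(-1,N)$ structure and $\Gamma\le\operatorname{Iso}(Y)$ is closed. The group $\operatorname{Iso}(Y)$, and hence $\Gamma$, is a Lie group.*

Here every element of $\Gamma$ is a limit of elements $g_i\in G_i$, and every sequence $g_i$ with $d(g_ip_i,p_i)$ bounded subconverges to an element of $\Gamma$. This convergence is uniform on bounded sets and respects products and inverses.

## 3. Bounded generation

Theorem 1 reduces to a statement about generators of small norm.

**Theorem 10.** *Let $X$ be a compact $RCD^*(-1,N)$ space. There is $p\in\tilde X$ such that every short basis at $p$ has at most $C(N)$ elements of norm at most $1$.*

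*Proof of Theorem 1.* Take a short basis at this point $p$. By (2), its remaining elements send $p$ to a $1$-separated subset of $B(p,4D)$. By Theorem 3 there are at most $e^{C(1+D)}$ of them. Undoing the rescaling of Section 2.1 gives the stated bound. ∎

For an $RCD^*(-1,N)$ space $Z$ and $0<t\le1$, define
$$F_Z(z,t)=w(t)\int_Z\frac{|\nabla p_t(z,y)|^2}{p_t(z,y)}\,d\mathfrak m(y).$$
By (3) and (4), the integrand is at most $C(tV)^{-1}e^{-d^2/8t}$. So (1) gives
$$0\le F_Z\le C.\tag{7}$$

**Lemma 11.** *If $0<s<t\le1$, then $F_Z(\cdot,t)\le F_Z(\cdot,s)$ almost everywhere.*

*Proof.* Let $f$ be bounded with compact support, and put $h=P_{t-s}f$. By the two inequalities of Theorem 7(a),
$$\begin{aligned}\operatorname{Var}_tf&=\operatorname{Var}_sh+P_s(\operatorname{Var}_{t-s}f)\\&\ge \operatorname{Var}_sh+2w(t-s)P_s|\nabla h|^2\ \ge\ \frac{w(t)}{w(s)}\operatorname{Var}_sh,\end{aligned}$$
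where we used $w(s)+e^{-2s}w(t-s)=w(t)$. The two ends are continuous, so the resulting inequality holds at every point.

Fix $z$ satisfying (5), and let $\sigma$ be one coordinate of $\nabla p_s(z,\cdot)$. Since $\int\sigma=0$, Cauchy–Schwarz gives
$$\begin{aligned}\Big(\int fP_{t-s}\sigma\Big)^2&=\Big(\int (h-P_sh(z))\,\sigma\Big)^2\le \operatorname{Var}_sh(z)\int\frac{\sigma^2}{p_s(z,\cdot)}\\&\le\frac{w(s)}{w(t)}\int f^2p_t(z,\cdot)\int\frac{\sigma^2}{p_s(z,\cdot)}.\end{aligned}$$
Taking the supremum over $f$ with $\int f^2p_t(z,\cdot)\le1$ yields
$$w(t)\int\frac{(P_{t-s}\sigma)^2}{p_t(z,\cdot)}\le w(s)\int\frac{\sigma^2}{p_s(z,\cdot)}.$$
Now sum over the coordinates and use (5). ∎

**Proposition 12.** *There are $a=a(N)\in(0,1)$ and $c=c(N)>0$ with the following property. Let $\pi:Z\to X$ be a connected cover of an $RCD^*(-1,N)$ space. Suppose that $x\in Z$ is at distance $r\le1$ from the rest of its fibre. Then*
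$$\operatorname{av}_{B(\pi x,\,r/4)}\big[F_X(\cdot,ar^2)-F_X(\cdot,r^2)\big]\ge c.$$

*Proof.* The map $\pi$ is injective on $B(x,r/2)$. Otherwise, take distinct points $y,y'$ of this ball in one fibre, project a geodesic from $y'$ to $x$, and lift it starting at $y$. The lift ends at another point of the fibre of $x$, at distance less than $r$ from $x$, which is impossible. So $\pi$ maps each ball contained in $B(x,r/2)$ bijectively onto the ball of the same radius about the image of its centre, preserving measure.

Put $B=B(x,r/4)$ and
$$J(z,t)=F_Z(z,t)-F_X(\pi z,t).$$
For $y\in X$, list its fibre as $y_1,y_2,\dots$, and write $q_j=p^Z_t(z,y_j)$ and $\xi_j=\nabla\log p^Z_t(z,y_j)$. By (6) and the usual identity for a variance,
$$\begin{aligned}J(z,t)&=w(t)\int_X\Big(\sum_jq_j|\xi_j|^2-\frac{|\sum_jq_j\xi_j|^2}{\sum_jq_j}\Big)\,d\mathfrak m(y)\\&=w(t)\int_X\sum_{j<k}\frac{q_jq_k}{\sum_lq_l}\,|\xi_j-\xi_k|^2\,d\mathfrak m(y).\end{aligned}\tag{8}$$

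**Claim 1.** *For $0<t\le1$ and almost every $z\in B$, we have $J(z,t)\le Ce^{-r^2/256t}$.*

Order each fibre so that $d_j=d(z,y_j)$ is non-decreasing. Since $\pi$ is injective on $B(z,r/4)$, we have $d_k\ge r/4$ for $k\ge2$. By (4), $|\xi_j-\xi_k|^2\le Ct^{-1}e^{d_k^2/10t}$ for $j<k$. We sum over $j$ in (8), and then use (3) and (1):
$$J(z,t)\le \frac CV\int_{Z\setminus B(z,r/4)}e^{-d(z,y)^2/8t}\,d\mathfrak m(y)\le Ce^{-r^2/256t}.$$

**Claim 2.** *There are $\tau=\tau(N)\in(0,1)$ and $c_0=c_0(N)>0$ such that $\operatorname{av}_BJ(\cdot,\tau r^2)\ge c_0$.*

Let $x'$ be a point of the fibre of $x$ with $d(x,x')=r$. Let $x_1$ lie on a geodesic from $x$ to $x'$, with $d(x,x_1)=r/5$. Put $t=\tau r^2$, where $\sqrt\tau\le1/20$. Then $B_0=B(x,\sqrt t)$ and $B_1=B(x_1,\sqrt t)$ are contained in $B$.

Fix $y\in B_0$. By path lifting, its fibre contains a point $y'\in B(x',\sqrt t)$, and $y'\neq y$. Consider
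$$u(z)=\log p^Z_t(z,y)-\log p^Z_t(z,y').$$
When we apply (3) to the two terms, the volume factors cancel:
$$\begin{aligned}4t\,u&\ge0.9\,(r-2\sqrt t)^2-Ct\ge(0.9-C\sqrt\tau)\,r^2&&\text{on }B_0,\\ 4t\,u&\le1.1\,(0.8\,r+2\sqrt t)^2+Ct\le(0.704+C\sqrt\tau)\,r^2&&\text{on }B_1.\end{aligned}$$
Fix $\tau=\tau(N)$ so small that $\inf_{B_0}u-\sup_{B_1}u\ge1$. From here on, constants may depend on $\tau$.

On one of $B_0$ and $B_1$ we have $|u-\operatorname{av}_Bu|\ge1/2$, and both balls have measure at least $c\,\mathfrak m(B)$. Theorem 7(b) therefore gives
$$\operatorname{av}_B|\nabla u|^2\ge c/r^2.$$

For $z\in B$, (3) shows that $p^Z_t(z,y)$ and $p^Z_t(z,y')$ are at least $c/V$. Applied on $X$, it shows that $p^X_t(\pi z,\pi y)\le C/V$, because $\mathfrak m(B(\pi z,\sqrt t))=V$. Moreover $V\le C\,\mathfrak m(B_0)$.

In the last integrand of (8) at the point $\pi y$, keep only the term belonging to the pair $y,y'$. By the bounds just noted, this term is at least $c|\nabla u(z)|^2/\mathfrak m(B_0)$. Average over $z\in B$, and then integrate over $\pi(B_0)$, which has measure $\mathfrak m(B_0)$. We obtain
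$$\operatorname{av}_BJ(\cdot,t)\ge c\,w(t)/r^2\ge c\tau/3,$$
which proves Claim 2.

By Claim 1, we can choose $a=a(N)<\tau$ such that $J(\cdot,ar^2)\le c_0/2$ almost everywhere on $B$. Applying Lemma 11 first to $X$ and then to $Z$, we get
$$\begin{aligned}F_X(\pi z,ar^2)-F_X(\pi z,r^2)&\ge F_X(\pi z,ar^2)-F_X(\pi z,\tau r^2)\\&\ge J(z,\tau r^2)-J(z,ar^2)\end{aligned}$$
for almost every $z$. The mean of the right side over $B$ is at least $c_0/2$. ∎

*Proof of Theorem 10.* Choose an integer $\ell=\ell(N)$ with $4^{1-\ell}\le a$. For $k\ge0$, put
$$f_k=F_X(\cdot,4^{-k-\ell})-F_X(\cdot,4^{-k}),\qquad A_k(x)=\operatorname{av}_{B(x,2^{-k})}f_k .$$
Lemma 11 gives $f_k\ge0$. The series $\sum_kf_k$ telescopes, so it is at most $C\ell$ by (7). By Fubini's theorem and Theorem 3, $\int_XA_k\le C\int_Xf_k$. Hence there is $x\in X$ with
$$\sum_{k\ge0}A_k(x)\le C.\tag{9}$$

Take a short basis at a lift $p$ of $x$, and suppose that $r=|g_j|\in(2^{-k-1},2^{-k}]$. Let $H=\langle g_1,\dots,g_{j-1}\rangle$. In the cover $\tilde X/H$, the distance from the image of $p$ to the rest of its fibre is $\min_{g\notin H}|g|=r$. Also $[ar^2,r^2]\subset[4^{-k-\ell},4^{-k}]$. So Proposition 12, Lemma 11 and Theorem 3 give $A_k(x)\ge c$.

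By (9), at most $C$ of the intervals $(2^{-k-1},2^{-k}]$ contain the norm of a basis element. By (2) and Theorem 3, each interval accounts for at most $C$ basis elements. ∎

## 4. Diameter of compact universal covers

We need two lemmas. The first shows that the subgroup provided by Theorem 8 has bounded index. The second bounds the diameter of its nilpotent quotient.

**Lemma 13.** *Let $X$ be an $RCD^*(-1,N;D)$ space with finite fundamental group $G$. Let $p\in\tilde X$ and $S=\{g\in G:|g|<4D\}$. If $S$ is covered by $k$ left cosets of a subgroup $G_0$, then $[G:G_0]\le C(N,D,k)$.*

*Proof.* Suppose that the index tends to infinity along a sequence $(X_i,p_i,G_i,G_{0,i})$. By Theorem 9, we may assume that $(\tilde X_i,p_i,G_i)\to(Y,p,\Gamma)$. Define the symmetric sets
$$U_i(\delta)=\{g\in G_i: d(gx,x)<\delta\text{ for all }x\in B(p_i,1/\delta)\}.$$
The identity component $\Gamma_0$ of $\Gamma$ is open. So there is $\delta_0\le D$ such that all limits of elements of $U_i(\delta_0)$ lie in $\Gamma_0$. Put $L_i=\langle U_i(\delta_0)\rangle$. Fix $\delta>0$ with $1/\delta\ge1/\delta_0+4D$ and $k\delta\le4D$.

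*Step 1: for large $i$, the group $L_i$ is generated by $U_i(\delta)$ and is normal.*

Suppose that $g_i\in U_i(\delta_0)\setminus\langle U_i(\delta)\rangle$ along a subsequence. We may assume $g_i\to\gamma\in\Gamma_0$. As $\Gamma_0$ is connected, $\gamma=\gamma_1\cdots\gamma_m$, where each $\gamma_j$ moves the points of $B(p,2/\delta)$ by at most $\delta/2$. Choose $g_{j,i}\to\gamma_j$. For large $i$, all the $g_{j,i}$ lie in $U_i(\delta)$, and so does $(g_{1,i}\cdots g_{m,i})^{-1}g_i$. This is a contradiction.

Normality follows, because $sU_i(\delta)s^{-1}\subset U_i(\delta_0)$ for every $s$ in the generating set $S_i$.

*Step 2: the order of $G_i/L_i$ is bounded.*

Choose a $\delta_0/8$-dense subset of $B(p_i,1/\delta_0)$, and a partition of $B(p_i,1/\delta_0+4D)$ into sets of diameter at most $\delta_0/2$. By Theorem 3, both can be taken of bounded cardinality. If $g,g'\in S_i$ send each chosen point into the same piece, then $g^{-1}g'\in U_i(\delta_0)$. So the image $\bar S_i$ of $S_i$ in $G_i/L_i$ has bounded cardinality.

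Let $Q_i$ be the group with generators $\bar S_i$ and all the relations $ab=c$ that hold among them in $G_i/L_i$. It surjects onto $G_i/L_i$. By Theorem 5, the map $S_i\to Q_i$ extends to a surjection $G_i\to Q_i$, and this kills $U_i(\delta_0)\subset S_i$. As $G_i$ is finite, $Q_i\cong G_i/L_i$. Only finitely many presentations occur, so these finite groups have bounded order.

*Step 3: conclusion.*

Put $U=U_i(\delta)$, so that $U^k\subset S_i$. The increasing sets $U^jG_{0,i}$, for $0\le j\le k$, each consist of at most $k$ cosets. Hence two consecutive ones coincide, and they then equal $L_iG_{0,i}$. It follows that $[L_i:L_i\cap G_{0,i}]\le k$. Thus $[G_i:G_{0,i}]\le k[G_i:L_i]$ is bounded, a contradiction. ∎

**Lemma 14.** *Let $Q$ be a finite nilpotent group of step at most $s$, generated by a $k$-approximate group $A$. Suppose that for each non-trivial homomorphism $\chi:Q\to U(1)$ there is $a\in A$ with $|\chi(a)-1|\ge1$. Then $A^n=Q$ for some $n=n(k,s)$.*

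*Proof.* Let $\rho$ be a non-trivial irreducible unitary representation of $Q$, and let $j$ be the step of $\rho(Q)$. We claim that some word of length at most $4^s$ in $A$ acts as a scalar $\lambda$ with $|\lambda-1|\ge1$.

If $j=1$, then $\rho$ is one-dimensional and the claim is the hypothesis. If $j\ge2$, some iterated commutator $z=[a_1,\dots,a_{j-1}]$ of elements of $A$ has non-central image in $\rho(Q)$. The map $g\mapsto\rho([z,g])$ is then a non-trivial homomorphism into the centre of $\rho(Q)$, which consists of scalars by Schur's lemma. The hypothesis provides $a\in A$ such that $[z,a]$ is the required word.

Consequently, for every unit vector $v$ there is $a\in A$ with $\|\rho(a)v-v\|\ge4^{-s}$. For all $b\in A$ we have
$$\|\rho(a)v-v\|\le\|\rho(ab)v-v\|+\|\rho(b)v-v\|.$$
Sum over $b$, and use $|A^2|\le k|A|$ and Cauchy–Schwarz. This gives
$$\frac1{|A^2|}\sum_{g\in A^2}\|\rho(g)v-v\|^2\ge\kappa\|v\|^2,\qquad \kappa=(4^{-s}/2k)^2 .$$
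By orthogonal decomposition, the same inequality holds for the functions of mean zero in $\ell^2(Q)$.

Take $v=1_E-|E|/|Q|$, where $|E|\le|Q|/2$. Then $\|v\|^2\ge|E|/2$, and each summand equals $2|gE\setminus E|$. Hence
$$|A^2E|\ge(1+\kappa/4)|E|.$$
Write $A^2\subset TA$ with $|T|\le k$. As long as $|A^{2m+1}|\le|Q|/2$, we get
$$(1+\kappa/4)^m|A|\le|A^{2m+1}|\le|T^{2m}|\,|A|.$$
The free nilpotent group of rank $k$ and step $s$ has polynomial growth [Wo], so $|T^{2m}|\le C(k,s)m^{C(k,s)}$. Therefore $|A^{2m+1}|>|Q|/2$ for some $m=m(k,s)$, and then $A^{4m+2}=Q$. ∎

*Proof of Theorem 2.* The group $G=\pi_1(X)$ is finite. Apply Theorem 8 to $S=\{g:|g|<4D\}$ to obtain $H\triangleleft G_0\le G$. Elements of $H$ have norm less than $16D$, and $Q=G_0/H$ is nilpotent of step at most $s(N,D)$.

By Lemma 13, $[G:G_0]\le m=m(N,D)$. The connected space $\tilde X/G_0$ is covered by $m$ closed balls of radius $D$, so its diameter is at most $D'=2mD$. Let $S_0=\{g\in G_0:|g|<4D'\}$. Its image $A$ in $Q$ is a generating $k(N,D)$-approximate group.

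Suppose that a homomorphism $\chi:G_0\to U(1)$ satisfies $|\chi-1|<1$ on $S_0$. Then $\arg\chi$ takes values in $(-\pi/3,\pi/3)$ on $S_0$. It is therefore additive whenever $a,b,ab\in S_0$. By Theorem 5 it extends to a homomorphism $G_0\to\mathbb R$, which vanishes because $G_0$ is finite. So $\chi$ is trivial.

Thus Lemma 14 applies, and $G_0=S_0^nH$ with $n=n(N,D)$. Every point of $\tilde X$ lies within distance $D'$ of the orbit $G_0p$. Hence
$$\operatorname{diam}\tilde X\le2\,(4nD'+16D+D').\qquad∎$$
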